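\documentclass[pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Growth rate distribution of a dendrite with surface tension and its reduction to the harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The growth rate distribution of a two-dimensional crystal is compared with the harmonic measure, for the nonlinear quasi-static evolution with an anisotropic Gibbs-Thomson condition. No cutoff or scaling hypothesis is introduced. It is proved that the time-averaged squared difference of the two distributions on boxes of size $\epsilon$, relative to the second moment of the harmonic measure, is at most of order $(\ell/\epsilon)^{1/2}$, where $\ell$ is the Mullins-Sekerka length. For small surface tension and at most times, the partition functions of each positive order agree over a power-law range of box sizes, and the information dimension is one. The results hold for any smooth simply connected crystal if there is some diffusion in the solid, and under a lower bound on the liquid gaps if there is none.
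\end{abstract}

\maketitle

\section{Introduction}

A crystal growing from a supersaturated solution commonly takes the form of a dendrite. Diffusion makes a smooth front unstable \cite{MS}, while surface tension and its anisotropy fix the size and the direction of the tips \cite{Langer}. The branches then shield one another from the incoming solute, so that the growth is shared very unevenly along the interface.

For diffusion-limited aggregation (DLA) \cite{WS} the shares are given exactly by the harmonic measure, which is observed to be multifractal \cite{HSM}. Much is known about this measure for an arbitrary connected pattern in the plane. Its singularity exponents are at least $1/2$ by Beurling's estimate \cite{GM}, and its information dimension is one by Makarov's theorem \cite{Makarov}. The universal bounds on its spectrum have recently been much improved \cite{OAI,BIPS}. None of this applies directly to a dendrite, whose interface is not a level line of the concentration.

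Miki and Honjo \cite{MH} examined this point on images of ${\rm NH_4Cl}$ dendrites. They solved the Laplace equation numerically with and without surface tension, using phenomenological cutoffs for the curvature. They found nearly the same spectrum in the unscreened region, with $D(1)\approx1$. On this basis surface tension was dropped in a later study \cite{MH2}. The evidence does not say on which scales this is legitimate, or whether it remains so for other patterns.

The question is delicate because surface tension is a singular perturbation. The limit of vanishing surface tension has been justified for stable interfaces and short times \cite{FN}. For unstable growth, on the other hand, an arbitrarily small surface tension can change the shape by an amount of order one \cite{ST}. Its effect on the harmonic moments has been calculated and measured \cite{LTMS}, and inequalities between curvature and dissipation are known for relaxation without driving \cite{COW,JMPS}. We know of no earlier bound on the departure of a driven, fully developed pattern from growth by its harmonic measure.

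In the present article we prove such a bound, and thereby turn the observation of Ref.~\cite{MH} into a theorem with explicit ranges of scales. The departure is controlled by the capillary dissipation. The dissipation is fed by the curvature averaged with the harmonic measure. A force balance bounds this average in terms of the dissipation itself and the second moment of the harmonic measure, and the smallness of that moment closes the estimate. The strategy of combining an energy identity with a static inequality to get time-averaged bounds comes from the work of Kohn and Otto on coarsening \cite{KO}.

\section{Model}

The crystal $K$ is a bounded domain in the complex plane. Its interface $\Gamma$ is a smooth simple closed curve which moves smoothly for $0\le t\le T$. The liquid outside is $\Omega$, and $R(t)$ is the diameter of $\Gamma$. Let $n=\exp(i\theta)$ be the normal pointing into the liquid and $\kappa$ the curvature, positive on convex parts. For a smooth surface energy $\gamma(\theta)>0$ we put
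\begin{equation}
k=(\gamma+\gamma'')\kappa,\qquad P=\int_\Gamma\gamma\,ds .
\end{equation}
The reduced concentration $\phi$ is harmonic off $\Gamma$ and satisfies
\begin{align}
\phi&=d_0k\quad\text{on }\Gamma,\\
v&=\partial_n\phi_+-\beta\,\partial_n\phi_-\quad\text{on }\Gamma,\\
\phi&=\frac{J}{2\pi}\log|x|+O(1)\quad\text{as }|x|\to\infty .
\end{align}
Here $v$ is the normal velocity, $d_0$ is the capillary length, and $+$ and $-$ denote the liquid and the solid side. The number $\beta\in[0,1]$ is the ratio of the diffusivities of the solid and the liquid. The flux $J(t)$ is any positive continuous function, and equals the rate of increase of the area. The setting of Ref.~\cite{MH} is $\beta=0$ and $\gamma=1+\frac1{15}\cos4\theta$, for which $\gamma+\gamma''=1-\cos4\theta$. Our estimates hold for every such evolution as long as it exists.

The small parameter and the Mullins-Sekerka length are
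\begin{equation}
\sigma=\max_t\frac{d_0}{JR},\qquad \ell(t)=\sigma^{1/2}R(t).
\end{equation}
Time averages are taken with the weight $J^2$,
\begin{equation}
\langle X\rangle=\int_0^TJ^2X\,dt\Big/\int_0^TJ^2dt .
\end{equation}
We assume throughout that
\begin{equation}
\sigma\le10^{-4},\qquad d_0P(0)\le\sigma^{1/2}\int_0^TJ^2dt .
\label{assume}
\end{equation}
Since $J\ge d_0/(\sigma R)$, the second condition holds once $\int_0^T(J/\ell)\,dt\ge P(0)$. In other words, it is enough that the crystal gains the area of a layer of thickness about $\ell$ on its initial interface.

Let the gap $w(t)$ be the largest radius such that every point of $\Gamma$ is touched by an open disc of that radius lying in the liquid. We consider three cases:
\begin{itemize}
\item[(i)] $\beta>0$, with no condition on the shape;
\item[(ii)] $\beta=0$ and $w\ge\ell$ at all times;
\item[(iii)] $\beta=0$ and $w\ge d_0/J$ at all times.
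\end{itemize}
The length $d_0/J\le\sigma R$ is of the order of the critical nucleus, so that (iii) is a very weak requirement. In none of the cases do we restrict the sharpness of the tips or the thinness of the branches.

Below, $C$ and $c$ are positive constants which depend at most on $\gamma$, unless stated otherwise. We write $X\asymp Y$ for $cY\le X\le CY$, and $B(x,r)$ for the disc with center $x$ and radius $r$.

\section{Growth rate evaluation}

The most direct measure of growth in a box is the net area deposited there per unit time. To remove the artifacts of the box edges we average over small shifts of the box. Thus, for the vertices $x_j$ of a square grid of spacing $\epsilon\le R$, let $\chi_j$ be the continuous function, bilinear on each cell, which is one at $x_j$ and zero at the other vertices. We define
\begin{equation}
p_j=\frac1J\int_\Gamma\chi_jv\,ds,\qquad \omega_j=\int_\Gamma\chi_j\,d\omega ,
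\end{equation}
where $\omega$ is the harmonic measure of $\Gamma$ seen from infinity. Both families sum to one, and they coincide if $d_0=0$. Remelting may make some $p_j$ negative. At most $N\le C\eta^{-2}$ boxes contribute, where $\eta=\epsilon/R$.

Let $\Phi$ map $\Omega$ conformally onto the exterior of the unit disc, fixing infinity. Put $g=\log|\Phi|$ in $\Omega$ and $g=0$ in $K$. Then $d\omega=\partial_ng_+\,ds/2\pi$ and
\begin{equation}
\phi=\frac J{2\pi}g+d_0U ,
\end{equation}
where $U$ is the bounded function which is harmonic off $\Gamma$ and equals $k$ on $\Gamma$. We introduce
\begin{equation}
\mathcal E(\psi,U)=\int_\Omega\nabla\psi\cdot\nabla U+\beta\int_K\nabla\psi\cdot\nabla U ,
\end{equation}
and set
\begin{equation}
E=\mathcal E(U,U),\qquad \delta=d_0E^{1/2}/J .
\end{equation}
For a set $B$, let $e(B)^2$ be the part of the integral $E$ which comes from $B$. Green's formula gives
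\begin{equation}
\int_\Gamma\psi v\,ds=J\int_\Gamma\psi\,d\omega-d_0\,\mathcal E(\psi,U)
\label{green}
\end{equation}
for $\psi=\chi_j$, and also for $\psi=U$, because $\nabla U=O(|x|^{-2})$ at infinity.

\begin{lemma}\label{box}
At every time and for every grid,
\begin{equation}
\sum_j(p_j-\omega_j)^2\le11\,\delta^2 .
\label{boxeq}
\end{equation}
Moreover,
\begin{equation}
d_0\frac{dP}{dt}+J^2\delta^2=Jd_0\,U(\infty).
\label{energy}
\end{equation}
\end{lemma}

\begin{proof}
We have $\int|\nabla\chi_j|^2=8/3$ for every $\epsilon$. By Eq.~(\ref{green}) and the Cauchy-Schwarz inequality,
\[
(p_j-\omega_j)^2\le\tfrac83(d_0/J)^2\,e({\rm supp}\,\chi_j)^2 .
\]
Each cell lies in four supports, which gives (\ref{boxeq}). The first variation of the surface energy is $dP/dt=\int_\Gamma kv\,ds$. Taking $\psi=U$ in Eq.~(\ref{green}) and using $\int k\,d\omega=U(\infty)$, we obtain (\ref{energy}).
\end{proof}

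It remains to control $U(\infty)$ without knowing the curvature. We use the Cahn-Hoffman vector \cite{HC}, $\xi=(\gamma+i\gamma')n$. It is bounded and satisfies $d\xi=k\,dz$ along $\Gamma$. Hence for any arc $\Gamma'$ of the interface, however long,
\begin{equation}
\Big|\int_{\Gamma'}U\,dz\Big|\le2\max|\xi|\le C .
\label{force}
\end{equation}
This is the balance of capillary forces on the arc. Bounding a mean potential by testing the Gibbs-Thomson law is a familiar idea \cite{Chen}. We need a local version which does not involve the length of the interface.

\begin{lemma}\label{local}
Let $y\in\Omega$ be at distance $r\le R/100$ from $\Gamma$, and let $e=e(B(y,4r))$. Then
\begin{equation}
|U(y)|\le C/r+C\Lambda e ,
\end{equation}
where $\Lambda=\beta^{-1/2}$ if $\beta>0$ and $\Lambda=\max(1,r/w)$ if $\beta=0$.
\end{lemma}

\begin{proof}
Let $x$ be a point of $\Gamma$ nearest to $y$. In each case we find an arc $\Gamma'$ whose ends are at least $r$ apart, and a number $\bar U$, such that
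\begin{equation}
\Big|\int_{\Gamma'}(U-\bar U)\,dz\Big|\le Cr\Lambda e,\quad |U(y)-\bar U|\le C\Lambda e .
\label{goal}
\end{equation}
The first bound and (\ref{force}) give $r|\bar U|\le C+Cr\Lambda e$. The second then proves the lemma.

Suppose first that $\beta>0$. Let $Q$ be the square of side $4r$ centered at $x$, so that $B(y,r)\subset Q\subset B(y,4r)$. Let $\bar U$ be the mean of $U$ over $Q$. The function $U$ is continuous across $\Gamma$, and $\int_Q|\nabla U|\le4r\Lambda e$. Since $U(y)$ is the mean of $U$ over $B(y,r)$, the Poincar\'e inequality gives the second bound in (\ref{goal}).

Follow $\Gamma$ from $x$ until it first reaches a side of $Q$, say the right one. Let $\Gamma'$ be the part of this path after its last visit to the vertical line through $x$. It crosses the right half $Q'$ of the square from left to right. Together with a part of $\partial Q'$ it bounds a subdomain of $Q'$. Stokes' theorem in this subdomain bounds the integral in (\ref{goal}) by
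\[
\int_{\partial Q'}|U-\bar U|\,|dz|+\int_{Q'}|\nabla U| .
\]
By the trace and Poincar\'e inequalities this is at most $C\int_Q|\nabla U|\le Cr\Lambda e$.

Suppose now that $\beta=0$, and put $w_1=\min(w,r)=r/\Lambda$. Let $\Gamma'=\{z(s):0\le s\le L\}$ run from $x$ to the first point at distance $r$ from $x$. For $0\le u<w_1$ put $z(s,u)=z(s)+u\,n(s)$. By the definition of $w$, this point has $z(s)$ as its unique nearest point on $\Gamma$, and $1+u\kappa>0$. Thus $(s,u)$ are orthogonal coordinates on a collar $S\subset\Omega\cap B(x,2r)$.

Let $\Gamma_u$ be the curve $s\mapsto z(s,u)$ and $V(u)=\int_{\Gamma_u}|\nabla U|\,|dz|$. Then
\[
\int_0^{w_1}V(u)\,du=\int_S|\nabla U|\le Cre .
\]
We can therefore fix $u\in[w_1/2,w_1)$ with $V(u)\le C\Lambda e$. Put $\bar U=U(z(0,u))$. On $\Gamma_u$ we have $|U-\bar U|\le V(u)$, and an integration by parts gives
\[
\Big|\int_{\Gamma_u}(U-\bar U)\,dz\Big|=\Big|\int_{\Gamma_u}\big(z-z(L,u)\big)\,dU\Big|\le4rV(u).
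\]
The mean value property of $\nabla U$ gives $|\nabla U(z(s,u'))|\le e/u'$. On the two end segments $s=0,L$, $0<u'<u$, it follows that
\[
|U-\bar U|\le V(u)+e\log(u/u') .
\]
The integral of this over $u'$ is at most $r(V(u)+e)$. Stokes' theorem on $[0,L]\times[0,u]$ now gives the first bound in (\ref{goal}), the area term being at most $\int_S|\nabla U|$.

Finally $y=z(0,r)$, and the same gradient bound holds along the whole segment from $x$ to $y$, since $B(y,r)\subset\Omega$. Thus $|U(y)-\bar U|\le e\log(r/u)\le C\Lambda e$.
\end{proof}

\section{Multifractal analysis}

For $q>0$ the partition functions of the two distributions are
\begin{equation}
Z(\epsilon,q)=\sum_j|p_j|^q,\qquad W(\epsilon,q)=\sum_j\omega_j^q .
\end{equation}
The generalized dimension $D(q)$ is the slope of $\log Z/(q-1)$ against $\log\epsilon$ \cite{HP}. For $q=1$ it is the slope of the entropy $H(p)=-\sum_j\hat p_j\log\hat p_j$ against $\log(1/\epsilon)$, where $\hat p_j=|p_j|/Z(\epsilon,1)$. The entropy $H(\omega)$ is defined in the same way.

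We need estimates for $\omega$ at finite scales, with constants independent of the pattern. Start a Brownian path uniformly on a large circle around the crystal. It lands on $\Gamma$ with law $\omega$. For $r\le R/100$, let $Y$ be its position when it first comes within distance $r$ of $\Gamma$. Choose a maximal $r/4$-separated set $\{y_m\}$ among the points of $\Omega$ at distance $r$ from $\Gamma$. Let $M$ be the label of the $y_m$ nearest to $Y$, and put
\begin{equation}
\pi_m={\rm Prob}(M=m),\qquad \Pi(r)=\sum_m\pi_m^2 .
\end{equation}

We also use the following bound, valid for every $f$ univalent in the unit disc with $f(0)=0$ and $f'(0)=1$:
\begin{equation}
\int_0^{2\pi}\frac{d\vartheta}{|f'(\rho e^{i\vartheta})|}\le C(1-\rho)^{-b},\qquad0\le\rho<1 .
\label{means}
\end{equation}
With $b=1$ this is a consequence of Koebe's distortion theorem. With $b=1/4$, and in fact with a slightly smaller exponent, it is the main theorem of the recent preprint \cite{OAI}; see also Ref.~\cite{BIPS}. The choice of $b$ will affect only the values of some exponents.

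\begin{lemma}\label{harm}
For $\epsilon\le R$ and $r\le\min(\epsilon,R/100)$,
\begin{align}
|H(\omega)-\log(1/\eta)|&\le C,\label{entropy}\\
\Pi(r)&\le C(r/\epsilon)^{1/2}\,W(\epsilon,2),\label{twoscale}\\
\Pi(r)&\le C(r/R)^{\nu},\quad\nu=1/(1+b).\label{universal}
\end{align}
\end{lemma}

The methods here are classical. The bound (\ref{entropy}) is a finite-scale form of Makarov's theorem, and its proof uses the mean value of $\log|\Phi'|$ as in Refs.~\cite{Carleson,JW}. The passage from (\ref{means}) to box sums is of the kind used in Ref.~\cite{CM}.

\begin{proof}
We recall two facts \cite{GM}. The first is Beurling's estimate. A path started at distance $\rho$ from $\Gamma$ lands farther than $s$ from its starting point with probability at most $C(\rho/s)^{1/2}$. By inversion, if $x\in\Gamma$ and $s\le R/2$, a path started at distance $s$ from $x$ lands in $B(x,\rho)$ with probability at most $C(\rho/s)^{1/2}$. The first form and the strong Markov property give an absolute constant $A\ge1$ such that, whenever ${\rm dist}(x,\Gamma)\le s$,
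\begin{equation}
{\rm Prob}\big(\text{the path visits }\overline{B(x,s)}\big)\le2\,\omega(B(x,As)).
\label{visit}
\end{equation}
The path is always stopped when it lands.

The second fact is that the logarithmic capacity satisfies $R/4\le{\rm cap}\,\Gamma\le R$. Hence $g\le\log8$ within distance $R$ of $\Gamma$. In that region Koebe's quarter theorem and the gradient bound for positive harmonic functions give
\begin{equation}
|\Phi'(y)|\asymp g(y)/{\rm dist}(y,\Gamma).
\label{koebe}
\end{equation}

Put $g_m=g(y_m)$. We first show that
\begin{equation}
\pi_m\le g_m,\qquad\sum_mg_m\le C .
\label{gm}
\end{equation}
The Green function of $\Omega$ with pole $y_m$ equals $g_m$ at infinity. By comparison with the disc $B(y_m,r)$, it is at least $\log4>1$ on the closure of $B(y_m,r/4)$. The maximum principle gives the first inequality.

For the second, note that the discs $B(y_m,r/8)$ are disjoint and that $g_m$ is the mean of $g$ over such a disc. Since $g/\pi$ is the occupation density of the path, $r^2\sum_mg_m$ is at most $C$ times the expected time spent within distance $2r$ of $\Gamma$. From any point of this layer the path has probability at least $c$ to surround, within time $r^2$, the disc of radius $3r$ about that point while staying within distance $4r$. Such a loop cuts $\Gamma$. The expected time is therefore at most $Cr^2$.

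\emph{Proof of (\ref{entropy}).} For $\epsilon>R/100$ the number of boxes is bounded and there is nothing to prove. Otherwise take $r=\epsilon$. The function $\log|\Phi'|$ is harmonic in $\Omega$ and equals $-\log{\rm cap}\,\Gamma$ at infinity, so this is also its expectation at $Y$. By (\ref{koebe}) and Harnack's inequality,
\[
\sum_m\pi_m\log(1/g_m)=\log(R/r)+O(1).
\]
By (\ref{gm}) and Jensen's inequality, $0\le\sum_m\pi_m\log(g_m/\pi_m)\le C$. Adding, we find that the entropy of $M$ is $\log(R/r)+O(1)$.

Given the landing point $X$, choose a grid label $I$ with probabilities $\chi_j(X)$. Its entropy is $H(\omega)$. The distance $\Delta=|y_M-x_I|/r$ satisfies ${\rm Prob}(\Delta>s)\le Cs^{-1/2}$ by Beurling's estimate. The weights $(1+|y_m-x_j|/r)^{-3}$ have a bounded sum over either index. By Gibbs' inequality, the conditional entropies of $I$ given $M$ and of $M$ given $I$ are both at most $C+3\,\mathbb E\log(1+\Delta)\le C$. The entropies of $I$ and $M$ thus differ by at most $C$.

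\emph{Proof of (\ref{twoscale}).} By (\ref{visit}), $\pi_m\le2\omega(B(y_m,Ar))$. These discs have bounded overlap, so
\[
\Pi(r)\le C\int\omega(B(x,2Ar))\,d\omega(x).
\]
For $x\in\Gamma$, stop the path on the circle of radius $\epsilon/2$ about $x$. Beurling's estimate and (\ref{visit}) give
\[
\omega(B(x,2Ar))\le C(r/\epsilon)^{1/2}\,\omega(B(x,2A\epsilon)).
\]
If $2Ar\ge\epsilon/2$ this inequality is trivial. Finally, $\int\omega(B(x,2A\epsilon))\,d\omega(x)$ is at most the sum of $\omega_j\omega_{j'}$ over pairs with $|x_j-x_{j'}|\le C\epsilon$. That sum is at most $CW(\epsilon,2)$.

\emph{Proof of (\ref{universal}).} Let $F=\Phi^{-1}$, normalized so that $F(\zeta)\sim\zeta\,{\rm cap}\,\Gamma$. For $x_0\in\Gamma$, the function $f(z)={\rm cap}\,\Gamma/(F(1/z)-x_0)$ is admissible in (\ref{means}). Where $1<|\zeta|\le8$ and $|F(\zeta)-x_0|\ge R/2$, differentiation gives
\[
|F'(\zeta)|^{-1}\le CR^{-1}|f'(1/\zeta)|^{-1}.
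\]
Taking for $x_0$ the two ends of a diameter of $\Gamma$ covers all such $\zeta$. Hence the integral of $|F'|^{-1}$ over an annulus $\log|\zeta|\asymp h$ inside $|\zeta|\le8$ is at most $Ch^{1-b}/R$.

Let $N_h$ be the number of labels with $h\le g_m<2h$. For these labels the sets $\Phi(B(y_m,r/8))$ are disjoint and lie in such an annulus. By (\ref{koebe}), each contributes
\[
\int_{B(y_m,r/8)}|\Phi'|^3\asymp h^3/r
\]
to the integral. Therefore $N_hh^2\le C(r/R)h^{-b}$. By (\ref{gm}), the labels with $g_m<h_0$ contribute at most $h_0$ to $\Pi(r)$. Summing over $h=h_0,2h_0,4h_0,\dots$, the others contribute at most $C(r/R)h_0^{-b}$. We take $h_0=(r/R)^\nu$.
\end{proof}

Jensen's inequality and (\ref{entropy}) give a lower bound which will be used repeatedly:
\begin{equation}
W(\epsilon,q)\ge\exp[(1-q)H(\omega)]\ge c^{|q-1|}\eta^{q-1}.
\label{lower}
\end{equation}

\section{Results and discussion}

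In time averages we keep $\eta=\epsilon/R$ fixed. Then $\ell/\epsilon=\sigma^{1/2}/\eta$ does not depend on time. In case (i), the constants in the theorems also depend on $\beta$.

\begin{theorem}\label{main}
Assume (\ref{assume}). In cases {\rm(i)} and {\rm(ii)}, for $\ell\le\epsilon\le R$,
\begin{equation}
\Big\langle\sum_j(p_j-\omega_j)^2\Big\rangle\le C\Big(\frac\ell\epsilon\Big)^{1/2}\Big\langle\sum_j\omega_j^2\Big\rangle .
\label{relative}
\end{equation}
In all three cases,
\begin{equation}
\langle\delta^2\rangle\le C\sigma^\mu ,
\label{absolute}
\end{equation}
where $\mu=\nu/(1+\nu)$ in cases {\rm(i)} and {\rm(ii)}, and $\mu=\nu/(3+\nu)$ in case {\rm(iii)}.
\end{theorem}

\begin{proof}
Fix a time and $r\le R/100$. Since $U$ is bounded and harmonic, $U(\infty)=\mathbb E\,U(Y)$. Apply Lemma~\ref{local} at $Y$, and note that $B(Y,4r)\subset B(y_M,5r)$. The discs $B(y_m,5r)$ have bounded overlap, so
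\begin{align}
|U(\infty)|&\le C/r+C\Lambda\sum_m\pi_m\,e(B(y_m,5r))\nonumber\\
&\le C/r+C\Lambda\,[\Pi(r)E]^{1/2}.
\label{static}
\end{align}
Insert this in Eq.~(\ref{energy}) and use $C\Lambda\Pi^{1/2}\delta\le\frac12\delta^2+\frac12C^2\Lambda^2\Pi$. We obtain
\begin{equation}
d_0\frac{dP}{dt}+\frac12J^2\delta^2\le CJ^2\Big[\frac{d_0}{Jr}+\Lambda^2\,\Pi(r)\Big].
\label{master}
\end{equation}
The radius $r$ may be chosen freely at each time. If the bracket is at most $X(t)$, then integration, together with $P(T)>0$ and (\ref{assume}), gives
\begin{equation}
\langle\delta^2\rangle\le2\sigma^{1/2}+C\langle X\rangle .
\label{integrated}
\end{equation}
All the radii chosen below are at most $\ell\le R/100$. In cases (i) and (ii), $\Lambda$ is then a constant.

To prove (\ref{relative}), take $r=\ell$. Then $d_0/(Jr)\le\sigma^{1/2}$, and by (\ref{lower}),
\[
\sigma^{1/2}=(\ell/\epsilon)\,\eta\le C(\ell/\epsilon)\,W(\epsilon,2).
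\]
This bounds the first term of the bracket and also the first term in (\ref{integrated}). The second term of the bracket is bounded by (\ref{twoscale}). Thus $\langle\delta^2\rangle\le C(\ell/\epsilon)^{1/2}\langle W(\epsilon,2)\rangle$, and Lemma~\ref{box} gives (\ref{relative}).

To prove (\ref{absolute}) in cases (i) and (ii), take $r=\sigma^{1/(1+\nu)}R$. By (\ref{universal}), both terms of the bracket are at most $C\sigma^\mu$.

In case (iii), put $\sigma_t=d_0/(JR)\le\sigma$ and take $r=\sigma_t^{3/(3+\nu)}R$. Then $d_0/(Jr)=\sigma_t^\mu$, $\Lambda\le\sigma_t^{-\mu}$ and $\Pi(r)\le C\sigma_t^{3\mu}$. The bracket is again at most $C\sigma^\mu$. Since $\mu<1/2$ in all cases, (\ref{integrated}) completes the proof.
\end{proof}

By the triangle inequality, (\ref{relative}) implies that the ratio $\langle Z(\epsilon,2)\rangle/\langle W(\epsilon,2)\rangle$ is $1+O((\ell/\epsilon)^{1/4})$. For the second moment, surface tension can therefore be neglected on all scales well above $\ell$. This conclusion does not use (\ref{means}). The other moments follow from (\ref{absolute}), on a shorter range of scales.

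\begin{theorem}\label{spectrum}
Assume (\ref{assume}) and one of the cases {\rm(i)--(iii)}. Fix $0<a<\mu/2$ and put $a'=(\mu/2-a)/2$. Outside a set of times of weight at most $C\sigma^{2a'}$ in the average $\langle\cdot\rangle$, the following hold simultaneously for all grids.

For $\sigma^a\le\eta\le1$ and $1\le q\le\infty$,
\begin{equation}
\Big|\Big(\frac{Z(\epsilon,q)}{W(\epsilon,q)}\Big)^{1/q}-1\Big|\le C\sigma^{a'},
\label{qlarge}
\end{equation}
where for $q=\infty$ the root means $\max_j|p_j|/\max_j\omega_j$. In the same range of $\eta$,
\begin{equation}
|H(p)-\log(1/\eta)|\le C+C\sigma^{a'}\log(1/\sigma).
\label{makarov}
\end{equation}
For $0<q<1$ and $\sigma^{qa}\le\eta\le1$,
\begin{equation}
\Big|\frac{Z(\epsilon,q)}{W(\epsilon,q)}-1\Big|\le C\sigma^{qa'}.
\label{qsmall}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{absolute}) and Chebyshev's inequality, $\delta\le\sigma^{a+a'}$ outside a set of weight $C\sigma^{\mu-2a-2a'}=C\sigma^{2a'}$. Fix a time outside this set, and write $\|\cdot\|_q$ for the $q$-norm over the boxes.

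Lemma~\ref{box} gives $\|p-\omega\|_q\le C\delta$ for $q\ge2$. For $1\le q\le2$, H\"older's inequality gives
\[
\|p-\omega\|_q\le CN^{1/q-1/2}\delta\le C\eta^{1-2/q}\delta .
\]
By (\ref{lower}), $\|\omega\|_q\ge c\,\eta^{1-1/q}$. Hence
\[
\frac{\|p-\omega\|_q}{\|\omega\|_q}\le C\delta\,\eta^{-\max(1/q,\,1-1/q)}\le C\delta/\eta ,
\]
which proves (\ref{qlarge}).

The total variation distance between $\hat p$ and $\omega$ is at most $\|p-\omega\|_1\le C\sigma^{a'}$. Couple the two distributions optimally and apply Fano's inequality in both directions. This gives
\[
|H(p)-H(\omega)|\le\log2+C\sigma^{a'}\log N .
\]
Together with (\ref{entropy}) it proves (\ref{makarov}).

For $q<1$,
\[
|Z-W|\le\sum_j|p_j-\omega_j|^q\le CN^{1-q/2}\delta^q .
\]
Dividing by (\ref{lower}) gives the bound $C\delta^q/\eta$, which proves (\ref{qsmall}).
\end{proof}

As $\sigma\to0$, the ranges in Theorem~\ref{spectrum} cover a diverging number of decades, and $\log Z-\log W$ tends to zero uniformly on them for each $q$. The dimensions $D(q)$, $q>0$, measured on these ranges are thus those of the harmonic measure. In particular, the growth rate distribution is multifractal there exactly when the harmonic measure is. Equation~(\ref{makarov}) gives $D(1)=1$. Equation~(\ref{qlarge}) with $q=\infty$ and Beurling's estimate give $\max_j|p_j|\le C\eta^{1/2}$, that is, $\alpha_{\rm min}\ge1/2$. The exponents and ranges are collected in Table~\ref{table}.

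\begin{table}
\begin{tabular}{ccccc}
Case&$\mu$ $(b=1)$&$\mu$ $(b=1/4)$&$q=2$&all $q\ge1$\\
\hline
(i), (ii)&$1/3$&$4/9$&$\eta\gg\sigma^{1/2}$&$\eta\gg\sigma^{2/9}$\\
(iii)&$1/7$&$4/19$&$\eta\gg\sigma^{4/19}$&$\eta\gg\sigma^{2/19}$
\end{tabular}
\caption{The exponent $\mu$ in Eq.~(\ref{absolute}), and the relative box sizes for which surface tension is shown to be negligible. The ranges are given for $b=1/4$. The range $\eta\gg\sigma^{1/2}$ does not depend on $b$.
\label{table}}
\end{table}

The length $\ell$ in (\ref{relative}) is the one at which linear theory predicts a crossover \cite{MS}. Consider, for $\gamma=1$, a circle of radius $R_0$ perturbed by a mode of order $m\ge2$. To first order in the amplitude, the capillary part of the velocity is opposite to the modulation of the harmonic part, and their ratio is $2\pi(1+\beta)\,m(m+1)\,d_0/(JR_0)$. This is of order one when $R_0/m$ is of order $\ell$. We therefore do not expect that $\ell$ can be replaced by a smaller length. We do not claim that the other ranges are optimal.

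For the experiment of Ref.~\cite{MH}, $d_0=2.24$~\AA, $R$ is about $3$~mm, and the relative supersaturation is about $0.12$. Taking $J\sim0.5$, we have $\sigma\sim10^{-7}$, $\ell\sim1\,\mu$m and $d_0/J<1$~nm. The boxes used there, $22$ to $440\,\mu$m, are well above $\ell$. Since we have not evaluated the constants, this is only a comparison of orders of magnitude. The range for $q<1$ shrinks as $q\to0$, which is consistent with the fact that the discrepancy reported there occurs at $q=0$.

Three limitations should be noted. First, our $p_j$ is the net growth in a box, whereas Ref.~\cite{MH} sums $|\nabla\phi|$ over the interface. The latter also counts local exchange of material near the roots of the sidebranches, which cancels in $p_j$. We make no claim about that sum.

Second, we do not know whether the gap condition can be removed for $\beta=0$. Without it, Eq.~(\ref{energy}) and $U(\infty)\le\max_\Gamma k$ still give
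\[
\langle\delta^2\rangle\le\sigma^{1/2}+\big\langle(d_0/J)\max_\Gamma k\big\rangle .
\]
When $\gamma+\gamma''\ge0$ this involves only the convex parts of the interface, so sharp concave roots need no cutoff.

Third, we do not prove the Turkevich-Scher relation $D_f=1+\alpha_{\rm min}$ \cite{TS}, which was supported by the data of Ref.~\cite{MH} and has been disputed for DLA \cite{JMP}. Our results show only that, on the stated scales, it holds for the growth rate distribution if and only if it holds for the harmonic measure.

\section{Conclusion}

We compared the growth rate distribution of a crystal obeying the anisotropic Gibbs-Thomson condition with the harmonic measure of the same crystal. The energy identity and a local force balance bound their difference in time average, with no information on the tips. The second moments agree above the Mullins-Sekerka length when the solid diffuses or the liquid gaps are at least that wide. In all three cases considered, each positive moment agrees at most times on a power-law range of scales, and the information dimension is one. Surface tension may thus change the pattern greatly, while the growth on that pattern is still distributed, on these scales, according to the harmonic measure.

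\end{document}
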